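\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\im}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp decay conditions for dispersive estimates\\ of quantum walks on the 1D lattice}
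\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the coin of a quantum walk $U$ on $\Z$ must converge in order to guarantee the dispersive estimate $\|U^tP_cu_0\|_{l^\infty}\lesssim(1+|t|)^{-1/3}\|u_0\|_{l^1}$. The estimate holds, with or without resonances, if the perturbation is summable against the weight $|x|/\log|x|$. For any weight of smaller order there is a walk with no polynomial decay at all. More precisely, if the normalized first moment of the perturbation diverges at most like $\kappa\log L$, then the decay $|t|^{-\gamma}$, $0<\gamma\le1/3$, is guaranteed if and only if $\gamma<1-\sqrt{\kappa+1/4}$. The critical constant for the rate $1/3$ is thus $7/36$. Under a pointwise inverse square bound we also obtain the endpoint exponent.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the long time behavior of quantum walks (QWs) on $\Z$ whose coin has a limit at infinity. We ask how slow the convergence may be before the walk stops dispersing at the free rate.

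We use the setting of Maeda, Sasaki, Segawa, Suzuki and Suzuki \cite{MSSSS}. Elements of $\mathcal H=l^2(\Z,\C^2)$ are written $u=(u_\uparrow,u_\downarrow)^\top$. We put $\jb x=(1+x^2)^{1/2}$ and $\|u\|_{l^{p,\sigma}}=\|\jb x^\sigma u\|_{l^p}$. A QW is a unitary operator $U=S\hat C$, where
\[
(Su)(x)=\begin{pmatrix}u_\uparrow(x-1)\\u_\downarrow(x+1)\end{pmatrix},\qquad
(\hat Cu)(x)=C(x)u(x),\qquad
C(x)=e^{\im\theta(x)}\begin{pmatrix}\beta(x)&\overline{\alpha(x)}\\-\alpha(x)&\overline{\beta(x)}\end{pmatrix},
\]
with $\theta(x)\in\R$ and $|\alpha(x)|^2+|\beta(x)|^2=1$. We write $\rho(x)=|\beta(x)|$.

\begin{assumption}\label{ass}
A number $\alpha_0$ with $0<|\alpha_0|<1$ is fixed, $\rho_0:=\sqrt{1-|\alpha_0|^2}$, and
\[
V(x):=\frac{2|\alpha_0|}{\rho_0^2}\Big(|\alpha(x)-\alpha_0|+\rho_0|\theta(x)|\Big)
\]
belongs to $l^1$.
\end{assumption}

All walks in this paper satisfy Assumption \ref{ass}. The normalization makes $V$ a bound, up to quadratic terms, for the effective potential at the edges of the spectrum; see \eqref{eq:edge}. The essential spectrum of $U$ is $\{e^{\im\lambda}\mid\lambda\in\R,\ |\cos\lambda|\le\rho_0\}$. As in \cite{MSSSS}, $U$ is called \emph{generic} if $Uu=zu$ has no nonzero bounded solution at any of the four edges $z$ of this set, and \emph{exceptional} otherwise. Let $P_c$ be the orthogonal projection onto the continuous subspace of $U$. We study the estimate
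\begin{equation}\label{eq:disp}
\|U^tP_cu_0\|_{l^\infty}\lesssim\jb t^{-\gamma}\|u_0\|_{l^1},\qquad t\in\Z,
\end{equation}
where the implicit constant may depend on $U$ and $\gamma$.

For a constant coin, \eqref{eq:disp} holds with $\gamma=1/3$ and with no larger exponent, by the asymptotics of Sunada and Tate \cite{ST}. For a position dependent coin with $\rho(x)>0$ for all $x$, the main theorem of \cite{MSSSS} gives $\gamma=1/3$ if $V\in l^{1,1}$ in the generic case, and if $V\in l^{1,2}$ in the exceptional case. The same pair of conditions appears for Schr\"odinger operators in \cite{GS} and for discrete Schr\"odinger operators in \cite{CT}. For the latter, Egorova, Kopylova and Teschl \cite{EKT} showed that $l^{1,1}$ suffices also in the exceptional case. Their result was extended to Jacobi operators \cite{EHT}, to discrete Dirac operators \cite{KT} and, in the generic case, to matrix potentials \cite{BFGN}. All these works require a finite first moment. In the continuum, estimates are also known for slowly decaying potentials of a special form, such as inverse square \cite{KoTr,KTT} and attractive Coulomb-like potentials \cite{HT}.

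We show that the first moment may diverge, and we find the exact rate at which it may do so. No sign, regularity or spectral condition is imposed. Set
\[
\kappa(U):=\limsup_{L\to\infty}\frac1{\log L}\max_\pm\sum_{0<\pm x\le L}|x|V(x),\qquad
\gamma_*(\kappa):=1-\sqrt{\kappa+\tfrac14}.
\]
Note that $\gamma_*(7/36)=1/3$ and $\gamma_*(3/4)=0$.

\begin{theorem}\label{thm:main}
Let $0<\gamma\le1/3$ and $\kappa\ge0$.
\begin{itemize}
\item[(i)] If $\gamma<\gamma_*(\kappa)$, then \eqref{eq:disp} holds for every walk with $\kappa(U)\le\kappa$.
\item[(ii)] If $\gamma\ge\gamma_*(\kappa)$, then \eqref{eq:disp} fails for some generic walk with $\kappa(U)\le\kappa$.
\end{itemize}
In particular, \eqref{eq:disp} holds with $\gamma=1/3$ whenever $\kappa(U)<7/36$, and this is false for $\kappa(U)=7/36$.
\end{theorem}

Under a pointwise bound the endpoint exponent is attained.

\begin{theorem}\label{thm:point}
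Let $7/36\le\kappa<3/4$. If $V(x)\le\kappa\jb x^{-2}+V_1(x)$ with $V_1\in l^{1,1}$, then \eqref{eq:disp} holds with $\gamma=\gamma_*(\kappa)$. There is such a walk for which \eqref{eq:disp} fails for every $\gamma>\gamma_*(\kappa)$.
\end{theorem}

For conditions of the type used in \cite{MSSSS}, the answer is the following.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] If $\sum_x\frac{|x|}{\log(2+|x|)}V(x)<\infty$, then \eqref{eq:disp} holds with $\gamma=1/3$.
\item[(ii)] If $\omega\ge0$ and $\omega(x)=o(|x|/\log|x|)$ as $|x|\to\infty$, there is a generic walk with $\sum_x\omega(x)V(x)<\infty$ for which \eqref{eq:disp} fails for every $\gamma>0$.
\item[(iii)] Let $1\le p<\infty$ and $\sigma\ge0$. Then \eqref{eq:disp} with $\gamma=1/3$ holds for all walks with $V\in l^{p,\sigma}$ if and only if $\sigma\ge2-1/p$.
\end{itemize}
\end{corollary}

\begin{remark}
The sharpness statements concern classes of walks. We do not claim that every walk with $\kappa(U)\ge7/36$ disperses slowly.
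\end{remark}

We outline the proof. As in \cite{GS,EKT,MSSSS}, the kernel of $U^tP_c$ is an oscillatory integral whose amplitude consists of Jost solutions and scattering coefficients. Under our assumptions the Jost solutions may be unbounded near an edge, so we work separately at each distance $h$ from the edge, measured in the quasi-momentum. There are two main points.

First, a Lyapunov function shows that the Jost solutions are essentially $O(h^{-\ell})$, where $\ell(\ell+1)=\kappa$. Since the dispersion relation is nondegenerate at the edges, this gives the decay $|t|^{-1/2+\ell}$. The free rate therefore survives up to $\ell=1/6$.

Second, Wiener's lemma, which the earlier works use to invert the Wronskian, gives no control of the norm of the inverse \cite{Ni}, and we need such control as $h\to0$. We write the Wronskian as an analytic function times a factor close to $1$. Jensen's formula then bounds the total variation of the relevant quotients, however narrow their peaks may be.

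Sections \ref{sec:gauge}--\ref{sec:free} contain reductions and preliminaries. The Jost solutions are estimated in Section \ref{sec:jost} and the scattering coefficients in Section \ref{sec:scat}. Section \ref{sec:proof} proves the dispersive estimates, and Section \ref{sec:counter} constructs the counterexamples. Sites with $\rho(x)=0$ are treated in the appendix.

\section{Gauge transformation and symmetries}\label{sec:gauge}

Choose $B:\Z\to\R$ with $\beta(x)=e^{\im(B(x+1)-B(x))}\rho(x)$. Conjugation of $U$ by $\diag(e^{-\im B(x)},e^{-\im B(x+1)})$ replaces $\beta$ by $\rho$ and preserves $\alpha$ and $\theta$ \cite[Section 2]{MSSSS}. Conjugation by a constant matrix $\diag(e^{\im g},1)$ multiplies $\alpha$ by $e^{-\im g}$. Hence we may assume
\[
\beta(x)=\rho(x),\qquad\alpha_0=a\in(0,1).
\]
Except in the appendix, we also assume $\rho(x)>0$ for all $x$, so that $\inf\rho>0$.

Let $E$ be the spectral measure of $U$, and put
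\[
\lambda_0=\arccos\rho_0,\qquad\Omega=\{e^{\im\lambda}\mid\lambda_0<\lambda\le\pi/2\}.
\]
Conjugation by $(-1)^x$ turns $U$ into $-U$. Complex conjugation turns $U$ into the walk with parameters $(\bar\alpha,-\theta)$, which has the same $V$. The four arcs obtained from $\Omega$ by $z\mapsto\pm z,\pm\bar z$ cover the spectrum up to a countable set. To prove \eqref{eq:disp}, it is therefore enough to show that $E$ has no atoms in $\Omega$ and to estimate $U^tE(\Omega)$.

In Sections \ref{sec:jost}--\ref{sec:proof} we fix $0<\kappa<3/4$, put
\[
\nu=\sqrt{\kappa+\tfrac14},\qquad\ell=\nu-\tfrac12\in(0,\tfrac12),
\]
and work in one of the following cases:
\begin{itemize}
\item[(A)] $\sum_{0<\pm x\le L}|x|V(x)\le\kappa\log L+O(1)$ for $L\ge1$ and both signs;
\item[(B)] $V(x)\le\kappa\jb x^{-2}+V_1(x)$ with $V_1\in l^{1,1}$.
\end{itemize}
Clearly (B) implies (A). Summing over dyadic blocks gives, for $L\ge1$,
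\begin{equation}\label{eq:tail}
\sum_x|x|V(x)^2<\infty,\qquad
\sum_{|x|\ge L}V(x)\lesssim\begin{cases}L^{-1}\log(eL)&\text{in case (A)},\\L^{-1}&\text{in case (B)}.\end{cases}
\end{equation}

\section{Reformulation by real transfer matrices}\label{sec:transfer}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $e_1,e_2$ the standard basis of $\C^2$. Put $(Ju)(x)=(u_\downarrow(x-1),u_\uparrow(x))^\top$. The operator $J$ only permutes coordinates, so we may replace $U$ by the CMV matrix $\cC=JUJ^{-1}$ (cf.\ \cite{CGMV}), which is given by
\begin{equation}\label{eq:cmv}
(\cC v)(x)=\begin{pmatrix}e^{\im\theta(x)}\big(\rho(x)v_\uparrow(x+1)-\alpha(x)v_\downarrow(x)\big)\\
e^{\im\theta(x-1)}\big(\rho(x-1)v_\downarrow(x-1)+\overline{\alpha(x-1)}v_\uparrow(x)\big)\end{pmatrix}.
\end{equation}
From now on $E$ denotes the spectral measure of $\cC$. We quote the following from \cite[Section 3]{MSSSS}; the resolvent formula goes back to \cite{GZ}.

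\begin{proposition}\label{prop:res}
Let $z=e^{\im\lambda}$ with $\lambda\in\C$, and put $\vartheta=\lambda-\theta(x)$. Then $\cC v=zv$ is equivalent to
\[
v(x+1)=T_\lambda(x)v(x),\qquad T_\lambda(x)=\frac1{\rho(x)}\begin{pmatrix}e^{\im\vartheta}&\alpha(x)\\\overline{\alpha(x)}&e^{-\im\vartheta}\end{pmatrix}.
\]
If $|z|\ne1$ and $v_\pm$ are nonzero solutions that are square summable near $\pm\infty$, then for $x\ge y$ the kernel of the resolvent satisfies
\begin{equation}\label{eq:res}
z(\cC-z)^{-1}(x,y)=\frac{v_+(x)v_-(y)^\top\sigma_1}{\det(v_+,v_-)}-\delta_{xy}e_1e_1^\top.
\end{equation}
\end{proposition}

Here $\det T_\lambda=1$, so the Wronskian $\det(v_+,v_-)$ does not depend on $x$. The diagonal term in \eqref{eq:res} is rewritten from \cite{MSSSS} by means of $v_+v_-^\top-v_-v_+^\top=\im\det(v_+,v_-)\sigma_2$.

Put $d=2a/\rho_0$ and $Q=\begin{pmatrix}1&-\im/d\\-\im&1/d\end{pmatrix}$. A direct computation gives
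\begin{equation}\label{eq:M}
M(x):=Q^{-1}T_\lambda(x)Q=\frac1{\rho(x)}\begin{pmatrix}\cos\vartheta+\Im\alpha(x)&(\Re\alpha(x)+\sin\vartheta)/d\\d(\Re\alpha(x)-\sin\vartheta)&\cos\vartheta-\Im\alpha(x)\end{pmatrix}.
\end{equation}
This matrix has determinant $1$ and is real for real $\lambda$. By a \emph{solution} we now mean a solution of $p(x+1)=M(x)p(x)$. We write $\Pi(x,y)$ for the matrix such that $p(x)=\Pi(x,y)p(y)$ for all solutions.

\begin{remark}\label{rem:mirror}
The matrix $\sigma_3M(-x-1)^{-1}\sigma_3$ is \eqref{eq:M} for the \emph{mirror walk}, whose parameters are $(\overline{\alpha(-x-1)},\theta(-x-1))$. The mirror walk satisfies (A) or (B) if $U$ does, and $p(x)\mapsto\sigma_3p(-x)$ exchanges the solutions of the two walks.
\end{remark}

\section{The unperturbed case and oscillatory integrals}\label{sec:free}

We parametrize $\Omega$ by
\[
\lambda=\lambda(\xi)=\arccos(\rho_0\cos\xi),\qquad0<\xi\le\pi/2.
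\]
The function $\lambda$ is even and holomorphic in a strip around $\R$, and
\begin{equation}\label{eq:lambda}
\lambda'=\frac{\rho_0\sin\xi}{\sin\lambda},\qquad\lambda''=\frac{\rho_0a^2\cos\xi}{\sin^3\lambda},\qquad\lambda'''(\pi/2)\ne0.
\end{equation}
Put $b=(a+\sin\lambda)/(2a)$ and $k=b^{-1}\sin\xi$. Then $b\ge1$ on $\R$ and $b(0)=1$. For $\alpha\equiv a$ and $\theta\equiv0$, the matrix \eqref{eq:M} is
\[
M_0=\begin{pmatrix}\cos\xi&b\\-b^{-1}\sin^2\xi&\cos\xi\end{pmatrix}=PDP^{-1},\quad
P=\begin{pmatrix}1&1\\\im k&-\im k\end{pmatrix},\quad D=\begin{pmatrix}e^{\im\xi}&0\\0&e^{-\im\xi}\end{pmatrix}.
\]
Note that $\det P=-2\im k$ and $\sigma_3P=P\sigma_1$, and that $\bar P=P\sigma_1$ for real $\xi$.

Fix a small $c\in(0,1/4]$. For $0<h\le\pi/2$ set
\[
I_h=[(1-c)h,h],\qquad\Delta_h=\{\xi\in\C\mid|\xi-h|\le2ch\}.
\]
We take $c$ so small that all the discs $\Delta_h$ lie well inside a strip where $\lambda$ is holomorphic and $|b|\ge1/2$. Uniformly in $x$, $h$ and $\xi\in\Delta_h$,
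\begin{equation}\label{eq:basic}
|k|\sim h,\quad\|P\|\lesssim1,\quad\|P^{-1}\|\lesssim h^{-1},\quad\|M(x)-M_0\|\lesssim V(x),\quad\|\partial_\xi M(x)\|\lesssim h.
\end{equation}
The last bound holds because $M$ is even in $\xi$. At $\xi=0$ the lower left entry of $M(x)$ equals
\[
\frac d{\rho(x)}\big(\Re\alpha(x)-a\cos\theta(x)+\rho_0\sin\theta(x)\big)=\frac{2a}{\rho_0^2}\big(\Re\alpha(x)-a+\rho_0\theta(x)\big)+O(V(x)^2).
\]
Hence, on $\Delta_h$,
\begin{equation}\label{eq:edge}
\begin{gathered}
M(x)=\begin{pmatrix}1&1\\0&1\end{pmatrix}+\cE(x),\qquad\|\cE(x)\|\lesssim V(x)+h^2,\\
|\cE_{21}(x)|\le V(x)+O(V(x)^2+h^2).
\end{gathered}
\end{equation}

Next we introduce the space of amplitudes. For an absolutely continuous $F$ on $I_h$ put $|F|_h=\sup_{I_h}|F|+\int_{I_h}|F'|$. Let $\cB=\cB(I_h)$ consist of the functions on $I_h$ with finite norm
\[
\|F\|_\cB=\inf\Big\{\sum_{j\in\Z}|F_j|_h\ \Big|\ F(\xi)=\sum_{j\in\Z}e^{\im j\xi}F_j(\xi)\Big\}.
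\]
This is a quotient of a convolution algebra by a closed ideal, and hence a Banach algebra. Complex conjugation and multiplication by $e^{\im j\xi}$ are isometries of $\cB$. For vectors we use the sum of the norms of the entries, and for matrices the largest norm of a column. By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
\|F\|_\cB\le|F|_h\lesssim\sup_{\Delta_h}|F|\qquad\text{for $F$ holomorphic on }\Delta_h.
\end{equation}
The following lemma combines the classical van der Corput lemma with its Wiener algebra version from \cite{EKT}.

\begin{lemma}\label{lem:vdc}
For $|t|\ge1$ and $F\in\cB(I_h)$,
\[
\Big|\int_{I_h}e^{\im t\lambda(\xi)}F(\xi)\,d\xi\Big|\lesssim\|F\|_\cB\times\begin{cases}\min(h,|t|^{-1/2}),&h\le\pi/4,\\|t|^{-1/3},&h>\pi/4.\end{cases}
\]
\end{lemma}

\begin{proof}
It suffices to consider $F=e^{\im j\xi}F_j$, with a bound independent of $j$. The bound by $h$ is trivial. By \eqref{eq:lambda}, the phase $\lambda(\xi)+j\xi/t$ has second derivative bounded away from zero on $[0,\pi/2-\delta]$, and third derivative bounded away from zero on $[\pi/2-\delta,\pi/2]$, for a small $\delta>0$. Now apply van der Corput's lemma \cite[Chapter VIII, \S1]{St}.
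\end{proof}

\section{Jost solutions}\label{sec:jost}

Write $\adj$ for the adjugate, which is linear on $2\times2$ matrices. Then
\[
e^{\im\xi}P^{-1}M(x)^{-1}P=\diag(1,e^{2\im\xi})+\cW(x),\qquad\cW(x)=e^{\im\xi}P^{-1}\adj(M(x)-M_0)P.
\]
By \eqref{eq:basic} and \eqref{eq:cauchy}, there is a constant $c_1$, valid also for the mirror walk, such that
\[
\|\cW(x)\|_\cB+\sup_{\Delta_h}\|\cW(x)\|\le c_1V(x)/h.
\]
Fix $0<\varepsilon\le1/5$. We use the two length scales
\[
n=\lceil K/h\rceil,\qquad N=\lceil K\Lambda/h\rceil,\qquad\text{where }\Lambda=\begin{cases}\log(e+1/h)&\text{in case (A)},\\1&\text{in case (B)}.\end{cases}
\]
By \eqref{eq:tail}, the quantities $(h\Lambda)^{-1}\sum_{|x|\ge n}V(x)$ and $h^{-1}\sum_{|x|\ge N}V(x)$ are $O(K^{-1}\log K)$, uniformly in $h$ and $K\ge2$. So we can fix $K$ such that, for all $h$,
\begin{equation}\label{eq:K}
\frac{c_1}h\sum_{|x|\ge n}V(x)\le\varepsilon\Lambda,\qquad\frac{c_1}h\sum_{|x|\ge N}V(x)\le\varepsilon.
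\end{equation}
From now on implicit constants may depend on $\varepsilon$ and $K$, but not on $h$, $x$, $y$ or $t$.

We begin with the region $|x|\le n$, which determines the critical constant. Put $X_\pm(x)=\Pi(x,\pm n)P$.

\begin{lemma}\label{lem:inner}
For $\xi\in\Delta_h$ and $0\le\pm x\le n$ we have $\|X_\pm(x)\|\lesssim n^\ell$. In case (B) we have $\|X_\pm(x)\|\lesssim(n/\jb x)^\ell$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:mirror} it suffices to treat $X_+$. Since $M(0)^{-1}$ is bounded, we may assume $x\ge1$. We measure solutions at $y\ge1$ by the Euclidean norm of $R(y)p(y)$, where
\[
R(y)=\begin{pmatrix}\nu&0\\-1/2&y\end{pmatrix},\qquad R(y)^{-1}=\begin{pmatrix}1/\nu&0\\1/(2\nu y)&1/y\end{pmatrix}.
\]
Multiplying out, we find
\[
R(y)\begin{pmatrix}1&-1\\0&1\end{pmatrix}R(y+1)^{-1}=1+A_1,\qquad A_1=-\frac1{y+1}\begin{pmatrix}1/2&\nu\\1/(4\nu)&1/2\end{pmatrix}.
\]
Moreover $R(y)=ye_2e_2^\top+O(1)$ and $R(y+1)^{-1}=\nu^{-1}e_1e_1^\top+O(1/y)$, so
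\[
R(y)\adj(\cE(y))R(y+1)^{-1}=A_2+O(\|\cE(y)\|),\qquad A_2=-\frac{y\,\cE_{21}(y)}\nu e_2e_1^\top.
\]
Since $A_2^2=0$ and $A_1A_2=O(\|\cE(y)\|)$, it follows that
\[
R(y)M(y)^{-1}R(y+1)^{-1}=e^{A_1}e^{A_2}+O(y^{-2}+\|\cE(y)\|).
\]
The norm of $e^A$ is at most the exponential of the largest eigenvalue of $(A+A^*)/2$. For $A_2$ this eigenvalue is $y|\cE_{21}(y)|/(2\nu)$. For $A_1$ it is $\eta/(y+1)$, where
\[
\eta=\frac12\Big(\nu+\frac1{4\nu}-1\Big)=\frac{\ell^2}{2\nu}>0.
\]
Therefore, by \eqref{eq:edge},
\[
\log\|R(y)M(y)^{-1}R(y+1)^{-1}\|\le\frac\eta{y+1}+\frac{yV(y)}{2\nu}+O\big(y^{-2}+V(y)+yV(y)^2+yh^2\big).
\]
By \eqref{eq:tail} and $nh\lesssim1$, the error terms have a bounded sum over $1\le y<n$. Also $\|R(x)^{-1}\|\lesssim1$ and $\|R(n)P\|\lesssim1+n|k|\lesssim1$. Hence
\[
\|X_+(x)\|\lesssim\Big(\frac nx\Big)^\eta\exp\Big(\frac1{2\nu}\sum_{y=x}^{n-1}yV(y)\Big).
\]
The last sum is at most $\kappa\log n+O(1)$ in case (A), and at most $\kappa\log(n/x)+O(1)$ in case (B). The lemma follows from
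\[
\eta+\frac\kappa{2\nu}=\frac{\ell^2+\ell(\ell+1)}{2\ell+1}=\ell.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:jost}
For $\xi\in\Delta_h$ with $\Im\xi\ge0$ there are solutions
\[
f_\pm(x,\xi)=e^{\pm\im\xi x}Pm_\pm(x,\xi),
\]
continuous in $\xi$ and independent of $h$, such that $m_+(x)\to e_1$ as $x\to\infty$ and $m_-(x)\to e_2$ as $x\to-\infty$. They satisfy
\begin{gather}
\|m_+(N)-e_1\|_\cB\le e^\varepsilon-1,\qquad\|m_-(-N)-e_2\|_\cB\le e^\varepsilon-1,\label{eq:far}\\
\|f_\pm(x)\|_\cB\lesssim h^{-\ell}e^{\varepsilon\Lambda}\qquad\text{for }\pm x\ge0.\label{eq:jost}
\end{gather}
\end{proposition}

\begin{proof}
Put $D_+=\diag(1,e^{2\im\xi})$. The equation for $m_+$ is $m_+(x)=(D_++\cW(x))m_+(x+1)$. Define
\[
m_+(x)=\lim_{L\to\infty}(D_++\cW(x))(D_++\cW(x+1))\cdots(D_++\cW(L))e_1.
\]
We have $D_+e_1=e_1$ and $\|D_+\|\le1$, both in $\cB$ and pointwise for $\Im\xi\ge0$. Expanding the product, we see that the limit exists in $\cB$ and uniformly on the upper half of $\Delta_h$. In either norm,
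\[
\|m_+(x)-e_1\|\le\exp\Big(\sum_{y\ge x}\|\cW(y)\|\Big)-1.
\]
By \eqref{eq:K}, this gives \eqref{eq:far} for $m_+$, and $\|m_+(x)\|_\cB\le e^{\varepsilon\Lambda}$ for $x\ge n$. Thus \eqref{eq:jost} holds for $x\ge n$. For $0\le x\le n$ we have $f_+(x)=e^{\im\xi n}X_+(x)m_+(n)$, and we apply Lemma \ref{lem:inner} and \eqref{eq:cauchy}.

Finally, let $\tilde f_+$ be the solution just constructed for the mirror walk, and put $f_-(x)=\sigma_3\tilde f_+(-x)$. Then $m_-(x)=\sigma_1\tilde m_+(-x)$, and the claims for $f_-$ follow.
\end{proof}

\section{Scattering theory}\label{sec:scat}

Put $w=\det(f_+,f_-)/\det P$. For real $\xi$ the conjugates $\bar f_\pm$ are solutions as well. Letting $x\to\pm\infty$ gives $\det(f_+,\bar f_+)=\det(\bar f_-,f_-)=\det P$. Consequently
\begin{equation}\label{eq:scat}
f_-=w\bar f_++s_+f_+,\qquad f_+=w\bar f_-+s_-f_-,
\end{equation}
where $s_+=\det(f_-,\bar f_+)/\det P$ and $s_-=\det(\bar f_-,f_+)/\det P$. Inserting the first identity into $\det(\bar f_-,f_-)=\det P$ gives $|w|^2=1+|s_+|^2\ge1$. The functions $1/w$ and $s_\pm/w$ are the transmission and reflection coefficients.

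\begin{lemma}\label{lem:stone}
The measure $E$ is absolutely continuous on $\Omega$, and for $x\ge y$
\[
(\cC^tE(\Omega))(x,y)=\frac{\im d}{4\pi}\int_0^{\pi/2}e^{\im t\lambda(\xi)}\frac{\lambda'(\xi)}{k(\xi)}\,Q\,\Re\Big(\frac{f_+(x,\xi)f_-(y,\xi)^\top}{w(\xi)}\Big)Q^\top\sigma_1\,d\xi,
\]
where the real part is taken entrywise.
\end{lemma}

\begin{proof}
Let $\xi$ be close to a point of $(0,\pi/2]$, with $\Im\xi>0$. Since $\lambda'>0$ at that point, $z=e^{\im\lambda(\xi)}$ lies in the open unit disc. We may take $v_\pm=Qf_\pm$ in \eqref{eq:res}. At the reflected point $1/\bar z=e^{\im\overline{\lambda(\xi)}}$ we may take $v_\pm=Q\bar f_\pm$.

The difference of the values of $z(\cC-z)^{-1}$ at these two points is the Poisson integral of $E$. Recall that $\det Q=2/d$ and $\det(f_+,f_-)=-2\im kw$. As $\Im\xi\downarrow0$, the kernel of this difference therefore converges locally uniformly to
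\[
\frac{\im d}{2k}\,Q\,\Re\big(w^{-1}f_+(x)f_-(y)^\top\big)Q^\top\sigma_1.
\]
So this is the density of $E(\cdot)(x,y)$ with respect to $d\lambda/2\pi$.
\end{proof}

It remains to estimate the scattering coefficients in $\cB$. We first record a consequence of Jensen's formula.

\begin{lemma}\label{lem:jensen}
Let $F,G$ be holomorphic near $\Delta_h$, with $|F|,|G|\le e^A$ on $\Delta_h$, where $A\ge1$. If $|G|\ge\max(1,|F|)$ on $I_h$, then $|F/G|_h\lesssim A$, with an absolute constant.
\end{lemma}

\begin{proof}
Put $g=\Re(F/G)$ on $I_h$, so that $|g|\le1$. Write $F^\sharp(\xi)=\overline{F(\bar\xi)}$. For $\tau\in[-1,1]$, every point of $I_h$ with $g=\tau$ is a zero of
\[
\Phi_\tau=\tfrac12(FG^\sharp+F^\sharp G)-\tau GG^\sharp.
\]
We have $|\Phi_\tau|\le2e^{2A}$ on $\Delta_h$, and $|\Phi_\tau(h)|\ge|g(h)-\tau|$ at the center. The interval $I_h$ lies in the concentric disc of half the radius. By Jensen's formula,
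\[
\#\{\xi\in I_h\mid g(\xi)=\tau\}\le\frac1{\log2}\log\frac{2e^{2A}}{|g(h)-\tau|}.
\]
The integral of the left side over $\tau\in[-1,1]$ equals $\int_{I_h}|g'|$, and the integral of the right side is $O(A)$. For the imaginary part, replace $F$ by $\im F$.
\end{proof}

Consider the matrix
\[
Z=P^{-1}\Pi(N,-N)P,
\]
which is holomorphic on $\Delta_h$. For real $\xi$ we have $\bar Z=\sigma_1Z\sigma_1$ and $\det Z=1$. Hence
\begin{equation}\label{eq:su}
|Z_{22}|\ge1,\qquad|Z_{ij}|\le|Z_{22}|\qquad\text{on }I_h.
\end{equation}

\begin{lemma}\label{lem:Z}
Put $\zeta_{ij}=Z_{ij}/Z_{22}$. Then $|1/Z_{22}|_h+|\zeta_{ij}|_h\lesssim\Lambda$.
\end{lemma}

\begin{proof}
Since $\det X_\pm=-2\im k$, we have $\|X_\pm^{-1}\|\lesssim h^{-1}\|X_\pm\|$.

\emph{Case (A).} We factor
\[
Z=\big[P^{-1}\Pi(N,n)P\big]\,X_+(0)^{-1}X_-(0)\,\big[P^{-1}\Pi(-n,-N)P\big].
\]
On $\Delta_h$ we have $\log\|P^{-1}M(x)P\|\le h+O(V(x)/h)$ by \eqref{eq:basic}. By \eqref{eq:K} and $Nh\lesssim\Lambda$, the two brackets have norm at most $e^{O(\Lambda)}$. The middle factor is $O(h^{-1}n^{2\ell})$ by Lemma \ref{lem:inner}. So $\|Z\|\le e^{O(\Lambda)}$ on $\Delta_h$. By \eqref{eq:su}, Lemma \ref{lem:jensen} applies with $G=Z_{22}$ and $F=1$ or $F=Z_{ij}$.

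\emph{Case (B).} Here $N=n$, and $Z=X_+(y)^{-1}X_-(y)$ for every $y$. Differentiating in $\xi$,
\[
Z'=-P^{-1}P'Z+ZP^{-1}P'+\sum_{y=-n}^{n-1}X_+(y+1)^{-1}M'(y)X_-(y).
\]
For $y\ge0$ we substitute $X_-(y)=X_+(y)Z$. For $y<0$ we substitute $X_+(y+1)^{-1}=ZX_-(y+1)^{-1}$. Using $\|M'\|\lesssim h$, Lemma \ref{lem:inner} and $2\ell<1$, we obtain
\[
\|Z'\|\lesssim\Big(h^{-1}+\sum_{|y|\le n}(n/\jb y)^{2\ell}\Big)\|Z\|\lesssim h^{-1}\|Z\|.
\]
By \eqref{eq:su}, the derivatives of $1/Z_{22}$ and $\zeta_{ij}$ are $O(1/h)$ on $I_h$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:scat}
We have $\|1/w\|_\cB+\|s_\pm/w\|_\cB\lesssim\Lambda^2$.
\end{proposition}

\begin{proof}
Abbreviate $m_+=m_+(N)$ and $m_-=m_-(-N)$. Evaluating the Wronskians at $x=N$ gives
\[
w=e^{2\im\xi N}\det(m_+,Zm_-),\quad s_+=\det(Zm_-,\sigma_1\bar m_+),\quad s_-=\det(Z\sigma_1\bar m_-,m_+).
\]
These expressions are linear in $Z$, and $\det(e_1,Ze_2)=Z_{22}$. So \eqref{eq:far} yields
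\[
w=e^{2\im\xi N}Z_{22}(1+Y),\qquad Y=\sum_{i,j}c_{ij}\zeta_{ij},\qquad\sum_{i,j}\|c_{ij}\|_\cB\le e^{2\varepsilon}-1\le\tfrac12.
\]
The norm of $Y$ itself need not be small. However, $|\zeta_{ij}|\le1$ pointwise. By the Leibniz rule and Lemma \ref{lem:Z}, a product of $r\ge1$ of the functions $\zeta_{ij}$ therefore has $|\cdot|_h$ norm $O(r\Lambda)$. Expanding $Y^r$ gives $\|Y^r\|_\cB\lesssim2^{-r}r\Lambda$. Summing the Neumann series, we get $\|(1+Y)^{-1}\|_\cB\lesssim\Lambda$.

Finally, $1/Z_{22}$ and $s_\pm/Z_{22}$ have norm $O(\Lambda)$ in $\cB$, by Lemma \ref{lem:Z} and \eqref{eq:far}. Multiplying by $e^{-2\im\xi N}(1+Y)^{-1}$ completes the proof.
\end{proof}

\section{Proof of the dispersive estimates}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and of the estimate in Theorem \ref{thm:point}]
For Theorem \ref{thm:main} (i), we enlarge $\kappa$ slightly so that (A) holds and still $\gamma<\gamma_*(\kappa)=1/2-\ell$. We choose $\varepsilon$ so small that $\ell':=\ell+2\varepsilon$ satisfies $\gamma\le1/2-\ell'$. For Theorem \ref{thm:point} we are in case (B), and we put $\ell'=\ell$, so that $\gamma=1/2-\ell'\le1/3$. In both cases $0<\ell'<1/2$.

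By Section \ref{sec:gauge} and Lemma \ref{lem:stone}, it suffices to bound the kernel of $\cC^tE(\Omega)$ for $|t|\ge1$. Taking adjoints and changing $t$ to $-t$, we may assume $x\ge y$. We claim that
\begin{equation}\label{eq:amp}
\|w^{-1}f_+(x)f_-(y)^\top\|_{\cB(I_h)}\lesssim\Lambda^2e^{2\varepsilon\Lambda}h^{-2\ell}\lesssim h^{-2\ell'}.
\end{equation}
For $y\le0\le x$ this follows from \eqref{eq:jost} and Proposition \ref{prop:scat}. In the other two cases we first use \eqref{eq:scat}, as in \cite{GS,EKT,MSSSS}:
\begin{align*}
w^{-1}f_-(y)&=\overline{f_+(y)}+(s_+/w)f_+(y)&&\text{if }0\le y\le x,\\
w^{-1}f_+(x)&=\overline{f_-(x)}+(s_-/w)f_-(x)&&\text{if }y\le x\le0.
\end{align*}
The same bounds then apply, and \eqref{eq:amp} follows.

The factor $\lambda'/k=\rho_0b/\sin\lambda$ is smooth on $[0,\pi/2]$. We split $(0,\pi/2]$ into the intervals $I_{h_j}$ with $h_j=(1-c)^j\pi/2$, $j\ge0$. Only finitely many $h_j$ exceed $\pi/4$. Lemmas \ref{lem:stone} and \ref{lem:vdc} now give
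\begin{align*}
\|(\cC^tE(\Omega))(x,y)\|&\lesssim|t|^{-1/3}+\sum_{j\ge0}h_j^{-2\ell'}\min(h_j,|t|^{-1/2})\\
&\lesssim|t|^{-1/3}+|t|^{-1/2+\ell'}\lesssim|t|^{-\gamma}.
\end{align*}
This proves the estimates when $\rho(x)>0$ for all $x$. The general case is reduced to this one in Appendix \ref{app}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} (i) and of the sufficiency in (iii)]
In (i), dominated convergence gives $\kappa(U)=0$. In (iii), H\"older's inequality gives $\sum_{|x|\le L}|x|V(x)\lesssim(\log L)^{1-1/p}$, so again $\kappa(U)=0$. Apply Theorem \ref{thm:main} (i).
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $\theta\equiv0$ and $\alpha$ is real. We first show that \eqref{eq:disp} prevents a positive solution at the edge from being small. For this we use the classical relation between real CMV matrices and Jacobi matrices (cf.\ \cite[Section 13.1]{Si}). Define on $l^2(\Z,\C)$
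\[
(Hg)(x)=\big(2\rho_0+\alpha(x)-\alpha(x-1)\big)g(x)-\rho(x)g(x+1)-\rho(x-1)g(x-1).
\]
By \eqref{eq:cmv}, the isometry $\iota g=2^{-1/2}(g,g)^\top$ satisfies
\begin{equation}\label{eq:szego}
(2\rho_0-\cC-\cC^*)\iota=\iota H.
\end{equation}

\begin{lemma}\label{lem:crit}
Suppose that $H\varphi=0$ for a positive sequence $\varphi\notin l^2$. If \eqref{eq:disp} holds with some $0<\gamma<1$, then
\begin{equation}\label{eq:crit}
\sum_{|x|\le L}\varphi(x)^2\gtrsim L^{2\gamma}\qquad\text{for all integers }L\ge1.
\end{equation}
\end{lemma}

\begin{proof}
For finitely supported $\chi$, summation by parts gives the ground state representation
\begin{equation}\label{eq:gs}
\jb{\varphi\chi,H\varphi\chi}=\sum_x\rho(x)\varphi(x)\varphi(x+1)|\chi(x+1)-\chi(x)|^2.
\end{equation}
Hence $H\ge0$. By density, each single term on the right is at most $\jb{g,Hg}$ for every $g=\varphi\chi\in l^2$. An element of $\ker H$ is therefore a multiple of $\varphi$, and so $\ker H=\{0\}$. Thus the spectral measure $\mu$ of $H$ for the vector $\delta_0$ is carried by $(0,\infty)$.

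Let $\mu_c$ be the continuous part of the spectral measure of $\cC$ for $\iota\delta_0$. By \eqref{eq:disp}, $|\hat\mu_c(t)|\lesssim\jb t^{-\gamma}$. Integrating against a Fej\'er kernel, we see that an arc of length $1/T$, where $T\ge1$ is an integer, has $\mu_c$ measure
\[
\lesssim T^{-1}\sum_{|t|<T}|\hat\mu_c(t)|\lesssim T^{-\gamma}.
\]
For small $s>0$, the set $\{e^{\im\lambda}\mid0<2\rho_0-2\cos\lambda\le s\}$ consists of two arcs of length $O(s)$. They contain no eigenvalues, by Section \ref{sec:gauge} and Lemma \ref{lem:stone}, whose proof uses only $V\in l^1$. So \eqref{eq:szego} gives $\mu([0,s])\lesssim s^\gamma$, and this bound extends trivially to all $s>0$. It follows that
\[
\jb{\delta_0,(H+s)^{-1}\delta_0}=\int_0^\infty\frac{\mu([0,s'])}{(s'+s)^2}\,ds'\lesssim s^{\gamma-1}.
\]
Take $s=L^{-2}$ and $g=\varphi\chi$ with $\chi(x)=\max(0,1-|x|/L)$. By the Cauchy--Schwarz inequality and \eqref{eq:gs},
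\[
\varphi(0)^2\le\jb{\delta_0,(H+s)^{-1}\delta_0}\,\jb{g,(H+s)g}\lesssim L^{2-2\gamma}\cdot L^{-2}\sum_{|x|\le L}\varphi(x)^2.\qedhere
\]
\end{proof}

Next we construct coins with a prescribed solution at the edge. Let $x_0$ be a large integer, depending only on $a$. Let $\tau:\Z\to[-1,1]$ be even and vanish for $|x|<x_0$. Put $r(x)=\tau(x)/x$ and $r(0)=0$, and define
\begin{equation}\label{eq:coin}
q(x)=\frac{r(x+1)-r(x)+r(x)r(x+1)}{1-r(x)r(x+1)/d^2},\qquad\alpha(x)=a+\frac{\rho_0}dq(x).
\end{equation}
For large $x_0$ we have $|\alpha(x)|<1$. Moreover $V=|q|\lesssim\jb x^{-1}$, and for $x\ne0,-1$,
\begin{equation}\label{eq:q}
q(x)=\frac{\tau(x)^2-\tau(x)}{x(x+1)-\tau(x)^2/d^2}\qquad\text{if }\tau(x+1)=\tau(x).
\end{equation}

\begin{lemma}\label{lem:sol}
Assume $q\in l^1$. At $\xi=0$ there is a solution $p$, and there is a positive sequence $\varphi$ with $H\varphi=0$, such that
\[
\|p(x)\|\sim\varphi(x)\sim\exp\Big(\sum_{y=1}^{|x|}\frac{\tau(y)}y\Big).
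\]
\end{lemma}

\begin{proof}
At $\xi=0$, formula \eqref{eq:M} reads
\[
M(x)=\frac{\rho_0}{\rho(x)}\begin{pmatrix}1&1+q(x)/d^2\\q(x)&1\end{pmatrix}.
\]
The definition of $q$ says precisely that $M(x)$ maps $(1,r(x))^\top$ to a multiple of $(1,r(x+1))^\top$. Hence $p(x)=p_1(x)(1,r(x))^\top$ is a solution if $p_1(0)=1$ and
\[
\frac{p_1(x+1)}{p_1(x)}=\frac{\rho_0}{\rho(x)}\Big(1+r(x)+\frac{q(x)r(x)}{d^2}\Big)=\exp\big(r(x)+O(r(x)^2+|q(x)|)\big).
\]
Since $r$ is odd, $p_1$ has the stated size.

Put $\varphi=p_1+p_2/d$ and $\psi=p_1-p_2/d$. For large $x_0$ we have $\varphi\sim p_1>0$. The equations $p(x+1)=M(x)p(x)$ and $p(x-1)=M(x-1)^{-1}p(x)$ give
\begin{align*}
\rho(x)\varphi(x+1)&=(\rho_0+\alpha(x))\varphi(x)-a\psi(x),\\
\rho(x-1)\varphi(x-1)&=(\rho_0-\alpha(x-1))\varphi(x)+a\psi(x).
\end{align*}
Adding them, we get $H\varphi=0$.
\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{thm:point} and of the necessity in Corollary \ref{cor} (iii)]
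Let $0<\ell\le1/2$, and take $\tau(x)=-\ell$ for $|x|\ge x_0$. By \eqref{eq:q},
\[
V(x)=\ell(\ell+1)\jb x^{-2}+O(\jb x^{-3}),
\]
and $\varphi(x)\sim\jb x^{-\ell}$ is not in $l^2$. If $\ell<1/2$, then \eqref{eq:crit} forces $\gamma\le1/2-\ell=\gamma_*(\ell(\ell+1))$. If $\ell=1/2$, then \eqref{eq:crit} fails for every $\gamma>0$, while $V\in l^{p,\sigma}$ for all $\sigma<2-1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) and of Corollary \ref{cor} (ii)]
Let $0\le\ell\le1/2$. For $j\ge2$ put $\ell_j=\min(\ell+1/j,1/2)$, so that $\ell_j\ge1/j$. Choose integers
\[
L_2>x_0,\qquad L_j'=L_j^{j^2},\qquad L_{j+1}\ge(L_j')^3.
\]
Set $\tau(x)=-\ell_j$ for $L_j\le|x|<L_j'$, and $\tau(x)=1$ for all other $x$ with $|x|\ge x_0$.

\emph{Size of the perturbation.} By \eqref{eq:q}, $V(x)$ vanishes for $|x|>x_0$ outside the blocks $L_j-1\le|x|\le L_j'$. On the $j$th block, $V(x)=\ell_j(\ell_j+1)x^{-2}+O(|x|^{-3})$, except at four points where $V(x)\lesssim1/|x|$. Only $O(\log\log L)$ blocks meet $[-L,L]$. Hence $V\in l^1$ and
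\[
\kappa(U)\le\ell(\ell+1).
\]

\emph{Genericity.} Lemma \ref{lem:sol} gives $\varphi(x)\lesssim\jb x$ for all $x$, and
\begin{equation}\label{eq:phi}
\varphi(x)\lesssim L_j^2|x|^{-\ell_j}\quad\text{for }L_j\le|x|\le L_j',\qquad\varphi(L_{j+1})\gtrsim L_{j+1}/(L_j')^2.
\end{equation}
So $\varphi$ and $p$ are unbounded, and $\|p(L_j')\|\lesssim L_j^{2-j}\to0$. A bounded solution at $\xi=0$ thus has zero Wronskian with $p$. It is then a multiple of $p$, and so it vanishes. Since $U$ is real, the symmetries of Section \ref{sec:gauge} give the same conclusion at the other three edges. Hence $U$ is generic.

\emph{Failure of the estimate.} By \eqref{eq:phi} and $\log L_j'=j^2\log L_j\lesssim L_j$,
\[
\sum_{|x|\le L_j'}\varphi(x)^2\lesssim L_j^3+L_j^4(L_j')^{1-2\ell_j}\log L_j'\lesssim L_j^5(L_j')^{1-2\ell_j}.
\]
Let $0<\gamma<1$ and $\gamma\ge1/2-\ell$. For large $j$ we have $1-2\ell_j-2\gamma\le-2/j$, whether $\ell<1/2$ or $\ell=1/2$. Therefore
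\[
(L_j')^{-2\gamma}\sum_{|x|\le L_j'}\varphi(x)^2\lesssim L_j^{5-2j}\to0.
\]
By Lemma \ref{lem:crit}, \eqref{eq:disp} fails. Choosing $\ell$ with $\ell(\ell+1)=\min(\kappa,3/4)$ proves Theorem \ref{thm:main} (ii).

For Corollary \ref{cor} (ii), take $\ell=1/2$, so that \eqref{eq:disp} fails for every $\gamma>0$. Choose each $L_j$ so large that $\omega(x)\le j^{-4}|x|/\log L_j$ for $|x|\ge L_j-1$. The sum of $|x|V(x)$ over the $j$th block is $O(\log L_j')=O(j^2\log L_j)$. So this block contributes $O(j^{-2})$ to $\sum_x\omega(x)V(x)$, and the sum converges.
\end{proof}

\appendix

\section{Reflecting sites}\label{app}

We remove the assumption $\rho>0$ from the dispersive estimates. Since $\rho(x)\to\rho_0$, the function $\rho$ has finitely many zeros. Suppose that it has at least one. At a zero the walk decouples \cite[Appendix B]{MSSSS}. Thus $U$ is the direct sum of a left half-line walk, a finite dimensional part and a right half-line walk, each acting on the span of a set of coordinate vectors. The finite dimensional part does not contribute to $P_c$.

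Put $(\mathcal Ru)(x)=\sigma_2u(-x)$. This involution commutes with $S$, and $\sigma_2C(x)\sigma_2$ is the coin with parameters $(\overline{\alpha(x)},\theta(x))$. Conjugation by $\mathcal R$ exchanges left and right, so it suffices to treat the right half-line. Conditions (A) and (B) are translation invariant, so we may assume that the largest zero of $\rho$ is $0$. The right half-line walk $U_+$ then acts on the coordinates $(u_\downarrow(0),u(1),u(2),\dots)$, with
\[
(U_+u)_\uparrow(1)=e^{\im\theta(0)}\overline{\alpha(0)}u_\downarrow(0).
\]
Define a walk $U'$ on $\Z$ by
\[
C'(x)=C(x),\quad C'(-x)=\sigma_2C(x)\sigma_2\quad(x\ge1),\qquad C'(0)=\im e^{\im\theta(0)}\overline{\alpha(0)}\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
It satisfies (A) or (B) with the same $\kappa$ as $U$, it has no reflecting site, and it commutes with $\mathcal R$. On $\ker(\mathcal R-1)$ we have $u_\uparrow(0)=-\im u_\downarrow(0)$. Hence the map
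\[
u\mapsto\sqrt2\,(u_\downarrow(0),u(1),u(2),\dots)
\]
is a unitary equivalence between $U'|_{\ker(\mathcal R-1)}$ and $U_+$. It preserves the $l^1$ and $l^\infty$ norms up to constants. So \eqref{eq:disp} for $U'$ implies \eqref{eq:disp} for $U_+$.

\end{document}
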